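# Sharp multicolour Ramsey bounds for semi-algebraic colourings and colourings of bounded VC-dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fox, Pach and Suk proved that the $m$-colour Ramsey number of $K_p$ is $2^{O(m)}$ for semi-algebraic colourings of bounded complexity, when $p$ is fixed. We prove that it is $p^{\Theta(m)}$, uniformly in both $p$ and $m$. More generally, if an edge-colouring of $K_n$ has dual VC-dimension at most $D$ and its colour classes have clique numbers $\omega_1,\dots,\omega_m$, then $n\le(\omega_1\cdots\omega_m)^{C_D}$, where $C_D$ depends only on $D$. This inequality contains both the Schur–Erdős theorem and the Erdős–Hajnal theorem for bounded VC-dimension. We also prove that such a colouring has at most $(25D)^m$ vertices if it has no monochromatic triangle.

## 1. Introduction

### 1.1 Definitions

An *$m$-colouring* of a finite nonempty set $V$ assigns a nonempty set $\chi(u,v)=\chi(v,u)\subseteq[m]$ to each pair of distinct vertices. As in [4], an edge may have several colours. We put $\chi(v,v)=\emptyset$ and
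$$N_i(v)=\{u\in V: i\in\chi(u,v)\}.$$
An *$i$-clique* is a set in which every pair of distinct vertices has colour $i$. A single vertex is an $i$-clique for every $i$. Let $\omega_i$ be the largest size of an $i$-clique, and let $\omega_i(v)$ be the largest size of an $i$-clique containing $v$.

Suppose that $V$ is an ordered subset of $\mathbb R^d$. The colouring is *semi-algebraic of complexity at most $t$* if, for each $i$, the condition $i\in\chi(u,v)$ for $u<v$ is a Boolean combination of at most $t$ inequalities $g(u,v)\ge0$, where the $g$ are polynomials of degree at most $t$.

The *dimension* of a colouring is the dual VC-dimension of the family $\{N_i(v):i\in[m],v\in V\}$. This is the largest $D$ such that some $D$ members of the family cut $V$ into $2^D$ nonempty Venn regions. It is the parameter used in [5], and it is bounded for semi-algebraic colourings with $d$ and $t$ fixed.

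Let $R_{d,t}(p_1,\dots,p_m)$ be the least $n$ such that every semi-algebraic $m$-colouring of complexity at most $t$ on $n$ points of $\mathbb R^d$ has $\omega_i\ge p_i$ for some $i$. Define $r_D(p_1,\dots,p_m)$ in the same way for colourings of dimension at most $D$. When all $p_i$ equal $p$, we write $R_{d,t}(p;m)$ and $r_D(p;m)$. The unrestricted Ramsey number is $R(p;m)$.

### 1.2 Previous results

A product colouring gives the lower bound $(p-1)^m$ for both functions when $t,D\ge2$. To my knowledge, the best upper bounds were the following.

* **Fixed $p$.** Improving on a result of Suk [11] for triangles, Fox, Pach and Suk [4] proved $R_{d,t}(p;m)\le 2^{c(d,t,p)m}$. They later proved $r_D(p;m)\le2^{c(D,p)m}$ [5]. Both proofs use induction on $\sum p_i$, and the constants $c$ they give grow at least linearly in $p$.

* **Large $p$, semi-algebraic colourings.** For fixed $m$, a bound polynomial in $p$ follows from Alon, Pach, Pinchasi, Radoičić and Sharir [1]. The regularity lemma in [4] gives a monochromatic complete bipartite graph with sides of size $n/m^{O(1)}$. Passing to one of its sides halves some $\omega_i$, so iteration gives $R_{d,t}(p;m)\le p^{O(m\log m)}$.

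* **Large $p$, bounded dimension.** Nguyen, Scott and Seymour [8] proved the Erdős–Hajnal conjecture for graphs of VC-dimension at most $D$. Sun, Wang and Zeng [12] improved the exponent to $(hD)^{-D}$, with $h$ an absolute constant. Their multicolour bound [12, Corollary 4.3 and its proof] gives $r_D(p;m)\le p^{(hD)^{D(m-1)}}$, which is doubly exponential in $m$. That bound needs only the weaker assumption that each colour class separately has VC-dimension at most $D$.

These results determine the order of the logarithm of the Ramsey number only when one of $p,m$ is bounded.

### 1.3 New results

Throughout, $C_D=150^D D!$.

**Theorem 1.** *Every $m$-colouring of dimension at most $D$ on $n$ vertices satisfies*
$$n\le(\omega_1\omega_2\cdots\omega_m)^{C_D}.$$
*In fact, some vertex $v$ satisfies $n\le(\omega_1(v)\cdots\omega_m(v))^{C_D}$.*

The exponent depends neither on the number of colours nor on the clique sizes. For small cliques, we also obtain a much better dependence on $D$.

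**Theorem 2.** *Let $D\ge1$. Every $m$-colouring of dimension at most $D$ on $n$ vertices satisfies*
$$n\le(25D)^{\sum_i(\omega_i-1)}.$$

**Corollary 3.** *Let $d\ge1$, $t\ge2$ and $D=\lfloor4(d+1)\log_2(15t)\rfloor$. For all $m\ge1$ and all $p_1,\dots,p_m\ge2$,*
$$\prod_i(p_i-1)<R_{d,t}(p_1,\dots,p_m)\le1+\min\Big\{\prod_i(p_i-1)^{C_D},\ (25D)^{\sum_i(p_i-2)}\Big\}.$$
*The same bounds hold for $r_D(p_1,\dots,p_m)$ for every $D\ge2$. In particular,*
$$R_{d,t}(p;m)=p^{\Theta_{d,t}(m)}\qquad\text{and}\qquad r_D(p;m)=p^{\Theta_D(m)}$$
*uniformly for all $p\ge3$ and $m\ge1$.*

Thus the logarithm of each Ramsey number is determined up to a constant factor for all numbers of colours and all clique sizes, including the off-diagonal cases.

OpenAI recently proved that $R(3;m)\ge m^{\Omega(m)}$ ([9]; see also [10]). This shows that a polynomial dependence on $D$ is necessary in Theorem 2. We use that result only for the two lower bounds in the next statement.

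**Corollary 4.** *There are absolute constants $c,z_0>0$ such that*
$$D^{cm}\le r_D(3;m)\le1+(25D)^m\qquad\text{for } m\ge D\ge z_0,$$
$$(\log_2t)^{cm}\le R_{d,t}(3;m)\le1+\big(100(d+1)\log_2(15t)\big)^m\qquad\text{for } m\ge\log_2t\ge z_0.$$

### 1.4 Method and credit

We prove a weighted form of Theorem 1. In a smallest counterexample, we consider partitions for which the colours of most pairs $(v,x)$ extend from $x$ to the whole part containing $x$. We show that any such partition can be replaced by one with far fewer parts, with bounds that do not involve $m$. Starting from the partition into singletons and repeating this gives a contradiction.

Several ingredients come from earlier work.

* Repeatedly shortening lists of colours at the vertices is the idea of Fox, Pach and Suk [4, 5].
* Nguyen, Scott and Seymour [8] observed that a vertex which splits many blocks forces a simpler pattern on those blocks. We measure this by a multicolour version of the external VC-dimension of Sun, Wang and Zeng [12].
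* Weighted induction is familiar from substitution arguments, as in Chudnovsky and Safra [2].
* The leave-one-out counting is a standard sampling device in the spirit of Clarkson and Shor [3].
* Theorem 2 is analogous to the sunflower bound of Ge, Wang, Xu and Zhao [6], which also combines a spread condition with the Sauer–Shelah lemma.

The only external result needed for Theorems 1 and 2 is the Sauer–Shelah lemma.

## 2. Preliminaries

Write $n=|V|$ and $\mu(U)=|U|/n$. Random vertices are always chosen uniformly and independently from $V$.

A sequence $(i_1,v_1),\dots,(i_s,v_s)$ in $[m]\times V$ is *free* if for every $S\subseteq[s]$ there is a vertex $u\in V\setminus\{v_1,\dots,v_s\}$ with
$$\{a\in[s]:u\in N_{i_a}(v_a)\}=S.$$
Every subsequence of a free sequence is free. The *rank* of a colouring is the largest length of a free sequence. It is at most the dimension.

The rank of a nonempty set $X\subseteq V$ means the rank of the colouring restricted to $X$. Restriction increases neither rank nor dimension. A set of two vertices has rank $0$.

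For $\mathcal S\subseteq[m]\times V$, call two vertices *$\mathcal S$-equivalent* if they belong to exactly the same sets $N_i(y)$ with $(i,y)\in\mathcal S$.

**Lemma 5.** *Let $Y\subseteq V$ and $\mathcal S\subseteq[m]\times Y$.*

1. *If the dimension is at most $D$, then $V$ has at most $(|\mathcal S|+1)^D$ classes under $\mathcal S$-equivalence.*
2. *If the rank is at most $D$, then $V\setminus Y$ has at most $(|\mathcal S|+1)^D$ such classes.*

*Proof.* The Sauer–Shelah lemma (see [7, Section 10.2]) says that a family of subsets of an $M$-set which shatters no $(D+1)$-set has at most $\sum_{j\le D}\binom Mj\le(M+1)^D$ members. Apply it to the sets $\{(i,y)\in\mathcal S:u\in N_i(y)\}$, where $u$ ranges over $V$ or over $V\setminus Y$, respectively. ∎

## 3. Proof of Theorem 1

Let $w_1,\dots,w_m:V\to(0,\infty)$ be weight functions. For nonempty $U\subseteq V$, define
$$W_i(U)=\max\Big\{\sum_{v\in K}w_i(v):K\subseteq U\text{ is an $i$-clique}\Big\},\qquad W(U)=\prod_{i=1}^mW_i(U).$$

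**Theorem 6.** *For every colouring of rank at most $D$ and all positive weights,*
$$W(V)\ge|V|^{1/C_D}\,\min_{v\in V}\prod_{i=1}^m w_i(v).$$

To deduce Theorem 1, take $w_i(v)=1/\omega_i(v)$. Every vertex of an $i$-clique $K$ then has $w_i(v)\le1/|K|$, so $W(V)\le1$. A vertex attaining the minimum in Theorem 6 has the required property.

We prove Theorem 6 by induction on $D$.

Suppose first that $D=0$, so $C_D=1$. Each $N_i(v)$ is either empty or equal to $V\setminus\{v\}$. If some edge has colour $i$, then every vertex has an $i$-neighbour, and hence $V$ is an $i$-clique. So $V$ is a clique in some colour, say colour $1$. Therefore
$$W(V)=\sum_{v\in V}w_1(v)\prod_{i>1}W_i(V)\ge\sum_{v\in V}\prod_iw_i(v),$$
which suffices.

For the rest of this section, let $D\ge1$, assume the theorem for $D-1$, and **fix a counterexample for $D$ with $n=|V|$ as small as possible**. Clearly $n\ge2$. The theorem holds for every nonempty proper subset of $V$ and fails for $V$. Hence
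$$W(U)\ge\mu(U)^{1/C_D}\,W(V)\qquad\text{for all nonempty }U\subseteq V.$$

For a real number $k>1$, call $U$ *$k$-large* if $\mu(U)\ge k^{-150D}$. Since $C_D=150D\cdot C_{D-1}$, every $k$-large set satisfies
$$W(U)\ge k^{-1/C_{D-1}}\,W(V)\ge W(V)/k.\tag{1}$$

### 3.1 Two consequences of minimality

Call $X\subseteq V$ *$k$-thick* if there are pairwise disjoint $k$-large sets $B_x$, for $x\in X$, such that
$$\chi(x,y)\subseteq\chi(u,v)\qquad\text{for all distinct }x,y\in X\text{ and all }u\in B_x,\ v\in B_y.$$
Say that $A$ is *$i$-complete* to $P$ if $i\in\chi(u,v)$ for all $u\in A$ and $v\in P$. This forces $A\cap P=\emptyset$.

**Lemma 7.** *Let $k>1$.*

1. *A nonempty $k$-thick set of rank at most $D-1$ has at most $k$ elements.*
2. *If $P$ is $k$-large, there are at most $k^2$ colours $i$ for which some $k$-large set is $i$-complete to $P$.*

*Proof.* For part 1, let $X$ be such a set, and give it the weights $w_i'(x)=W_i(B_x)$. Given an $i$-clique $K\subseteq X$, choose a heaviest $i$-clique in $B_x$ for each $x\in K$. Their union is an $i$-clique of $w_i$-weight $\sum_{x\in K}w'_i(x)$. So Theorem 6 for $D-1$, applied to $X$ with the weights $w_i'$, gives the first inequality below, and (1) gives the second:
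$$W(V)\ge|X|^{1/C_{D-1}}\min_{x\in X}W(B_x)\ge(|X|/k)^{1/C_{D-1}}\,W(V).$$
Thus $|X|\le k$.

For part 2, suppose that a $k$-large set $A$ is $i$-complete to $P$. Then $W_i(A)+W_i(P)\le W_i(V)$. All the ratios $W_j(A)/W_j(V)$ are at most $1$, so (1) implies $W_i(A)\ge W_i(V)/k$. Hence $W_i(P)\le(1-1/k)W_i(V)$. If there are $\ell$ such colours, then (1) gives
$$\frac1k\le\frac{W(P)}{W(V)}\le\Big(1-\frac1k\Big)^\ell\le e^{-\ell/k}.$$
Thus $\ell\le k\ln k\le k^2$. ∎

### 3.2 Partitions and random samples

For a partition $\mathcal P$ of $V$, let $\mathcal P(x)$ be the part containing $x$. An ordered pair $(v,x)\in V^2$ is *good* for $\mathcal P$ if
$$v\notin\mathcal P(x)\qquad\text{and}\qquad\chi(v,x)\subseteq\chi(v,u)\ \text{ for all }u\in\mathcal P(x).$$
Otherwise it is *bad*.

For $k>1$, a *$k$-partition* is a partition with at most $k^{120D}$ parts and at most $k^{-30}n^2$ bad pairs. Every pair $(v,v)$ is bad, so the existence of a $k$-partition implies $n\ge k^{30}$.

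Given a $k$-partition $\mathcal P$, we define a list $L(x)\subseteq[m]$ for each vertex $x$. If $\mathcal P(x)$ is $k$-large, let $L(x)$ consist of the colours $i$ for which some $k$-large set is $i$-complete to $\mathcal P(x)$. Otherwise let $L(x)=\emptyset$. By Lemma 7(2),
$$|L(x)|\le k^2\qquad\text{for every }x\in V.\tag{2}$$

**Lemma 8.** *Let $\mathcal P$ be a $k$-partition, let $N\ge2$, and let $x_1,\dots,x_N$ be random vertices. With probability at least $1-N^2k^{-30}$, both of the following hold:*

* *(a) the vertices $x_1,\dots,x_N$ are distinct and form a $k$-thick set;*
* *(b) $\chi(x_j,x_l)\subseteq L(x_l)$ for all $j\ne l$.*

*Proof.* Put
$$G_j=\{u\in V:(u,x_l)\text{ is good for every }l\ne j\},\qquad B_j=G_j\cap\mathcal P(x_j).$$
The probability that $x_j\notin G_j$ is at most $(N-1)k^{-30}$.

The set $G_j$ does not depend on $x_j$. Among the sets $G_j\cap P$ with $P\in\mathcal P$, those that are not $k$-large have total measure at most $k^{120D}k^{-150D}\le k^{-30}$. So $x_j$ lies in one of them with probability at most $k^{-30}$.

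By the union bound, with probability at least $1-N^2k^{-30}$, every $B_j$ is $k$-large and contains $x_j$. Assume that this happens.

All pairs $(x_j,x_l)$ with $j\neq l$ are then good. Hence the $x_j$ lie in different parts, and the $B_j$ are pairwise disjoint. Let $j\ne l$, $u\in B_j$ and $v\in\mathcal P(x_l)$. Then
$$\chi(x_l,x_j)\subseteq\chi(x_l,u)=\chi(u,x_l)\subseteq\chi(u,v).$$
The first inclusion holds because $(x_l,x_j)$ is good and $u\in\mathcal P(x_j)$. The second holds because $(u,x_l)$ is good and $v\in\mathcal P(x_l)$.

Thus $B_j$ is $i$-complete to $\mathcal P(x_l)$ for every $i\in\chi(x_j,x_l)$. Since $B_l\subseteq\mathcal P(x_l)$, and both $B_j$ and $B_l$ are $k$-large, this proves (a) and (b). ∎

**Lemma 9.** *If a $k$-partition exists and $k^{30}>4$, then $k\ge2$.*

*Proof.* Lemma 8 with $N=2$ gives a $k$-thick set of two vertices. It has rank $0$, so Lemma 7(1) applies. ∎

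### 3.3 Reducing the number of parts

The following lemma is the main step.

**Lemma 10.** *If $k\ge2$ and a $k$-partition exists, then a $k^{1/5}$-partition exists.*

*Proof.* We need a partition with at most $k^{24D}$ parts and at most $k^{-6}n^2$ bad pairs. Let $L$ be the lists of the given $k$-partition, and put $N=\lceil k^{10}\rceil$. Since $k\ge2$ and $n\ge k^{30}$,
$$N\le n\qquad\text{and}\qquad N^2+4\le2k^{20}.\tag{3}$$

Choose random vertices $x_1,\dots,x_N$. Let $E$ be the event that (a) and (b) of Lemma 8 hold. For each $j\in[N]$, put
$$Y_j=\{x_l:l\ne j\},\qquad\mathcal S_j=\{(i,x_l):l\ne j,\ i\in L(x_l)\}.$$
Let $\mathcal A_j$ be the partition of $V$ whose parts are the singletons of $Y_j$ and the $\mathcal S_j$-equivalence classes of $V\setminus Y_j$. This partition does not depend on $x_j$. By (2) and Lemma 5(2),
$$|\mathcal A_j|\le N+\big((N-1)k^2+1\big)^D\le2(Nk^2)^D.\tag{4}$$

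Write $A_j=\mathcal A_j(x_j)$. Say that $(i,v)\in[m]\times V$ *splits* a set $A$ if $A\setminus\{v\}$ contains both a vertex in $N_i(v)$ and a vertex outside $N_i(v)$.

**Claim.** *If $E$ holds, then each $(i,v)\in[m]\times V$ splits $A_j$ for at most $k$ indices $j$.*

*Proof of the claim.* Let $X=\{x_j:(i,v)\text{ splits }A_j\}$, and assume $X\neq\emptyset$. By (a), the $x_j$ are distinct and $X$ is $k$-thick. By Lemma 7(1), it suffices to show that $X$ has rank at most $D-1$.

Suppose instead that $(i_1,x_{l_1}),\dots,(i_D,x_{l_D})$ is free in the colouring restricted to $X$. Each set $N_{i_a}(x_{l_a})$ meets $X$, so (b) gives $i_a\in L(x_{l_a})$.

Fix $S\subseteq[D]$. By freeness, there is $x_j\in X$ with $j\notin\{l_1,\dots,l_D\}$ and
$$\{a:x_j\in N_{i_a}(x_{l_a})\}=S.$$
All the pairs $(i_a,x_{l_a})$ belong to $\mathcal S_j$. Also $x_j\notin Y_j$, so $A_j$ is an $\mathcal S_j$-equivalence class of $V\setminus Y_j$. Therefore every $u\in A_j$ lies outside $\{x_{l_1},\dots,x_{l_D}\}$ and satisfies $\{a:u\in N_{i_a}(x_{l_a})\}=S$. Since $(i,v)$ splits $A_j$, there is such a vertex $u\ne v$ in $N_i(v)$, and there is such a vertex $u\ne v$ outside $N_i(v)$.

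This holds for every $S$, so the sequence
$$(i_1,x_{l_1}),\dots,(i_D,x_{l_D}),(i,v)$$
is free in $V$. This contradicts the assumption that the rank is at most $D$, and proves the claim.

Now choose one more random vertex $v$. Let $T_j$ be the event that $(i,v)$ splits $A_j$ for some $i\in L(v)$. By the claim and (2), at most $k^3$ of the events $T_j$ occur whenever $E$ holds. By symmetry, all the $T_j$ have the same probability. Hence
$$\Pr(T_N)=\frac1N\,\mathbb E\sum_{j=1}^N\mathbf 1_{T_j}\le\frac{k^3}N+\Pr(E^c)\le\frac{k^3}N+N^2k^{-30}.\tag{5}$$

Fix a partition $\mathcal R$ of $V$ into $N$ parts, each of size at most $\lceil n/N\rceil\le2n/N$. Let $\mathcal Q$ be the common refinement of $\mathcal R$ and $\mathcal A_N$. By (3) and (4), for every outcome of the sample,
$$|\mathcal Q|\le2N(Nk^2)^D\le(2N^2k^2)^D\le(4k^{22})^D\le k^{24D}.$$

If $(v,x_N)$ is bad for $\mathcal Q$, then at least one of the following events occurs.

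1. $v\in\mathcal R(x_N)$. This has probability at most $2/N$.
2. $\chi(v,x_N)\not\subseteq L(v)$. This has probability at most $4k^{-30}$, by Lemma 8 for a sample of size two.
3. The event $T_N$.

To see this, suppose that the pair is bad and the first two events fail. Then $v\notin\mathcal Q(x_N)$. So there are $u\in\mathcal Q(x_N)$ and $i\in\chi(v,x_N)\subseteq L(v)$ with $i\notin\chi(v,u)$. Both $x_N$ and $u$ lie in $A_N\setminus\{v\}$, so $(i,v)$ splits $A_N$.

Using (3), (5) and $k\ge2$, we obtain
$$\Pr\big((v,x_N)\text{ is bad for }\mathcal Q\big)\le\frac{k^3+2}N+(N^2+4)k^{-30}\le(k^3+4)k^{-10}\le k^{-6}.$$
The partition $\mathcal Q$ depends only on $x_1,\dots,x_{N-1}$, so it is independent of $(v,x_N)$. The probability above is therefore the expected proportion of pairs that are bad for $\mathcal Q$. Some outcome gives the required partition. ∎

### 3.4 Completing the proof

Singletons are $n^{1/(150D)}$-large. So any two vertices form an $n^{1/(150D)}$-thick set of rank $0$, and Lemma 7(1) gives $n\ge2^{150D}$.

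The partition into singletons has $n$ parts and exactly $n$ bad pairs. It is therefore a $k_0$-partition, where $k_0=n^{1/30}\ge2$.

Whenever a $k$-partition exists with $k\ge2$, Lemma 10 gives a $k^{1/5}$-partition. Since $(k^{1/5})^{30}=k^6>4$, Lemma 9 then gives $k^{1/5}\ge2$. By induction, $k_0^{1/5^j}\ge2$ for every $j\ge0$. This is impossible, because $k_0^{1/5^j}\to1$.

This contradiction proves Theorem 6, and hence Theorem 1. ∎

## 4. Proof of Theorem 2

Put $Q=25D$, and take a counterexample with $n$ as small as possible. Let $\sigma=\sum_i(\omega_i-1)$. Then $n>Q^\sigma$, and in particular $n\ge2$.

We first note that, for $s\ge1$ distinct colours $i_1,\dots,i_s$ and any vertices $v_1,\dots,v_s$,
$$\mu\big(N_{i_1}(v_1)\cap\dots\cap N_{i_s}(v_s)\big)\le Q^{-s}.\tag{6}$$
Indeed, the intersection is a proper subset of $V$. If it is nonempty, then its clique number in each colour $i_j$ is at most $\omega_{i_j}-1$. By minimality, it has at most $Q^{\sigma-s}<Q^{-s}n$ vertices.

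For a positive integer $a$, consider the following statement.

> $(P_a)$: There are lists $L(x)\subseteq[m]$, for $x\in V$, each of size at most $5aD$, such that random vertices $x,y$ satisfy $\Pr\big(\chi(x,y)\not\subseteq L(x)\big)\le Q^{-a}$.

This holds for $a\ge m$, with $L(x)=[m]$.

**Lemma 11.** *$(P_{4a})$ implies $(P_a)$.*

*Proof.* Put $s=5aD$ and $N=Q^{2a}$. Note that $Q^a\ge aQ=5s$. Let $L$ be lists satisfying $(P_{4a})$, so each has size at most $4s$. Choose random vertices $x,y_1,\dots,y_N$, and put
$$T=\bigcup_{j=1}^N\chi(x,y_j).$$

We first bound $\Pr(|T|>s)$. With probability at least $1-NQ^{-4a}=1-Q^{-2a}$,
$$\chi(x,y_j)\subseteq L(y_j)\qquad\text{for all }j.\tag{7}$$
Condition on $y_1,\dots,y_N$, and let $\mathcal S=\{(i,y_j):j\in[N],\ i\in L(y_j)\}$. By Lemma 5(1), the number of $\mathcal S$-equivalence classes is at most
$$(4sN+1)^D\le(5sN)^D\le Q^{3aD}.$$
If (7) holds and $|T|>s$, then the class of $x$ lies in an intersection of neighbourhoods in $s$ distinct colours. By (6), that class has measure at most $Q^{-s}$. The classes of measure at most $Q^{-s}$ have total measure at most $Q^{3aD-s}\le Q^{-2a}$. Hence
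$$\Pr(|T|>s)\le2Q^{-2a}.\tag{8}$$

Call an index $j$ *essential* if $\chi(x,y_j)$ contains a colour that belongs to no $\chi(x,y_l)$ with $l\ne j$. At most $|T|$ indices are essential. By symmetry,
$$\Pr\big(|T|\le s\text{ and }N\text{ is essential}\big)\le s/N\le Q^{-a}/5.\tag{9}$$

For each $u\in V$, let $L'(u)=\bigcup_{j<N}\chi(u,y_j)$ if this set has at most $s$ elements, and let $L'(u)=\emptyset$ otherwise. If $|T|\le s$ and $N$ is not essential, then $\chi(x,y_N)\subseteq L'(x)$. By (8) and (9),
$$\Pr\big(\chi(x,y_N)\not\subseteq L'(x)\big)\le2Q^{-2a}+Q^{-a}/5\le Q^{-a}.$$
The lists $L'$ depend only on $y_1,\dots,y_{N-1}$. Some choice of these vertices therefore gives lists satisfying $(P_a)$. ∎

Start from a power of $4$ that is at least $m$, and apply Lemma 11 repeatedly. This gives lists $L$ satisfying $(P_1)$.

If $x\ne y$ and $\chi(x,y)\subseteq L(x)$, then $y\in\bigcup_{i\in L(x)}N_i(x)$. By (6), this union has measure at most $5D/Q=1/5$. So for random $x,y$,
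$$1\le\Pr(x=y)+\Pr\big(\chi(x,y)\not\subseteq L(x)\big)+\frac15\le\frac12+\frac1{25}+\frac15<1.$$
This contradiction proves Theorem 2. ∎

## 5. Semi-algebraic colourings and lower bounds

### 5.1 The dimension of a semi-algebraic colouring

**Lemma 12.** *A semi-algebraic colouring of complexity at most $t$ in $\mathbb R^d$ has dimension at most $4(d+1)\log_2(15t)$, whatever the number of colours.*

*Proof.* We use the standard sign-pattern bound [7, Theorem 6.2.1]: for $M\ge f\ge2$, any $M$ real polynomials of degree at most $t$ in $f$ variables have at most $(50tM/f)^f$ sign patterns in $\{-,0,+\}^M$.

Put $f=d+1$, and append to each point its position in the ordering as a new coordinate. For fixed $i$ and $v$, whether $u\in N_i(v)$ is determined by the signs of at most $2t+1\le 3t$ polynomials in $u$ of degree at most $t$. These are the polynomials $g(u,v)$ and $g(v,u)$ for the $g$ defining colour $i$, together with the difference of the last coordinates of $u$ and $v$.

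Let $D$ be the dimension, and put $z=D/f$. We may assume $z\ge1$. The sign-pattern bound gives $2^D\le(150t^2D/f)^f$. Since $z\le\frac32\cdot2^{z/2}$ for all $z>0$, it follows that
$$2^z\le150t^2z\le225t^2\,2^{z/2}.$$
Thus $z\le4\log_2(15t)$. ∎

Theorems 1 and 2 and Lemma 12 give all the upper bounds in Corollaries 3 and 4.

### 5.2 Product colourings

For the lower bounds we use the standard product construction, as in the concluding remarks of [4]. In this subsection every edge has exactly one colour.

Let $\chi_1,\dots,\chi_h$ be colourings of $V_1,\dots,V_h$ with disjoint palettes. Their *product* is the colouring of $V_1\times\dots\times V_h$ that gives $xy$ the colour $\chi_j(x_j,y_j)$, where $j$ is the first coordinate in which $x$ and $y$ differ. Each colour has the same clique number in the product as in its own factor.

**Lemma 13.** *Suppose that $|V_j|\le q$ for all $j$, where $q\ge2$.*

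1. *The product has dimension at most $\log_2(q+1)$, and it has a semi-algebraic realisation in $\mathbb R$ of complexity at most $q^2$.*
2. *If every factor is monochromatic, both bounds can be replaced by $2$.*

*Proof.* **Dimension.** The *box* of a prefix is the set of vertices beginning with that prefix. Its *children* are the boxes of the prefixes obtained by adding one coordinate. If $i$ is in the $j$th palette, then $N_i(x)$ is a union of children of the box of $(x_1,\dots,x_{j-1})$.

Two neighbourhoods arising from different prefixes are disjoint or nested. So if $D\ge2$ neighbourhoods have $2^D$ nonempty Venn regions, they all arise from the same prefix. That box has at most $q$ children, so $2^D\le q+1$.

If the factors are monochromatic, each of these neighbourhoods is the box with one child removed. No vertex lies in exactly one of three distinct sets of this form. Hence $D\le2$.

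**Realisation.** Identify each $V_j$ with a subset of $\{2,4,\dots,2^q\}$. Then $|x_j-y_j|$, when nonzero, determines the pair $\{x_j,y_j\}$. Put $H=2^q$, $B=4H+1$ and $\phi(x)=\sum_jx_jB^{-j}$.

Suppose that $x$ and $y$ first differ in coordinate $j$, and let $a=|x_j-y_j|$. Since $H/(B-1)=1/4$,
$$|\phi(x)-\phi(y)|\in I_{j,a}:=B^{-j}\big[a-\tfrac14,\ a+\tfrac14\big].$$
The intervals $I_{j,a}$, for $j\in[h]$ and $a\in[H]$, are pairwise disjoint and avoid $0$. So $\phi$ is injective, and each colour is defined by requiring $|\phi(x)-\phi(y)|$ to lie in a union of at most $\binom q2$ intervals. This takes at most $q(q-1)$ quadratic inequalities.

If the $j$th factor is monochromatic, the single interval $B^{-j}[\frac34,H+\frac14]$ defines its colour. This takes two quadratic inequalities. ∎

**Lower bound in Corollary 3.** Take the product of $m$ monochromatic factors of sizes $p_1-1,\dots,p_m-1$, and apply Lemma 13(2). ∎

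**Lower bounds in Corollary 4.** Let $z=D$ in the first case and $z=\log_2t$ in the second. Put $b=\lfloor\sqrt z\rfloor$ and $q=R(3;b)-1$.

The classical bound $R(3;b)\le3\,b!$ gives $2\log_2(q+1)\le z$ for large $z$. So $\log_2(q+1)\le D$ in the first case, and $q^2\le t$ in the second. By [9], there is an absolute constant $c'>0$ with $q\ge b^{c'b}$ for all large $b$.

Take the product of $\lfloor m/b\rfloor\ge m/(2b)$ copies, on disjoint palettes, of a $b$-colouring of $q$ vertices with no monochromatic triangle. The product uses at most $m$ colours and has no monochromatic triangle. By Lemma 13(1), it has the required dimension or complexity. It has at least $b^{c'm/2}\ge z^{c'm/5}$ vertices when $z$ is large. ∎

## 6. Remarks

**Local colourings.** The second statement of Theorem 1 makes the total number of colours irrelevant. If each vertex is incident with at most $\ell$ colours, the dimension is at most $D$, and there is no monochromatic $K_p$, then $n\le(p-1)^{C_D\ell}$.

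**Two colours.** A graph $G$ of VC-dimension at most $D$, together with its complement, is a $2$-colouring of rank at most $D$. Theorem 6 then gives $\alpha(G)\omega(G)\ge|V(G)|^{1/C_D}$. This recovers the theorem of [8], with an exponent of the same form as in [12]. We do not claim that $C_D$ has the optimal dependence on $D$.
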